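\documentclass[11pt,oneside,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\noindent{\LARGE\bf Complete classification of polymetric physical\\ structures of rank at least $(3,3)$\par}

\vspace{5mm}\noindent\hspace*{8mm}\parbox{145mm}{\small
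A physical structure in the sense of Kulakov is a nondegenerate function $f(x,y)$ with values in~$\R^s$ whose $(n+1)\times(m+1)$ tables of values satisfy $s$ independent relations.
Mikhailichenko classified the scalar structures in 1972. For $s>1$ the problem has remained open whenever $m,n\geqslant2$.
We solve it for all~$s$ and all $m,n\geqslant2$ by the algebraic method of group classification.
The symmetry algebra of a structure is shown to carry a canonical associative multiplication.
It follows that near a generic point, and in suitable coordinates, the structure is affine in each argument and is determined by a finite-dimensional unital algebra~$A$, a projective generator~$S$ over~$A$ and a homomorphism $S^m\to A^n$.
All transformations between these models are affine, which solves the equivalence problem.
We also determine the triples $(s,m,n)$ that occur and list the dimetric and trimetric structures explicitly.
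}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Physical structures were introduced by Kulakov~\cite{kula68} as a model of laws that relate measurements on objects of two kinds.
Such a structure is a nondegenerate function $f\colon M\times N\to\R^s$, where $\dim M=sm$ and $\dim N=sn$, that satisfies $s$ independent relations
\begin{equation}\label{eq:Law}
\Phi\big(f(x_i,y_j)\colon\ 0\leqslant i\leqslant n,\ 0\leqslant j\leqslant m\big)=0
\end{equation}
identically in $x_i\in M$ and $y_j\in N$.
Both $f$ and~$\Phi$ are unknown.
The pair $(n+1,m+1)$ is the \emph{rank} of the structure, which is called \emph{$s$-metric}, and \emph{polymetric} if $s>1$.
The basic example is the scalar product on~$\R^n$, with $m=n$ and $\Phi$ the determinant.

The scalar case was settled by Mikhailichenko~\cite{mikh72}.
For $s=1$ and $n\geqslant m\geqslant2$ the only solutions, up to changes of $x$, of~$y$ and of the value of~$f$, are
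\begin{equation}\label{eq:Scalar}
\sum_{j=1}^m v_ju_j\quad\mbox{and}\quad u_1+v_1+\sum_{j=2}^m v_ju_j\quad(n=m),\qquad
v_{m+1}+\sum_{j=1}^m v_ju_j\quad(n=m+1).
\end{equation}
He also proved that the existence of relations~\eqref{eq:Law} is equivalent to the existence of an $smn$-dimensional local group of motions, see~\cite{mikh85} and~\cite[\S8]{mikh16}.

Much less is known about polymetric structures.
Those of rank $(2,2)$ correspond to local Lie groups.
The dimetric structures of rank $(n+1,2)$ were classified in~\cite{mikh93}, and embeddings between them were studied in~\cite{kyro18}.
For higher ranks, examples were constructed by letting the variables in~\eqref{eq:Scalar} be hypercomplex numbers~\cite{mikh08}.
In a purely algebraic setting, Simonov~\cite{simo15} related physical structures to groups of matrices with a generalized multiplication, and Firdman~\cite{fird05} obtained forms over skew fields under additional axioms, which include the existence of zero elements.
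The classification of polymetric structures is among the unresolved problems of the monograph~\cite[\S14]{mikh16}.
To the best of our knowledge, it has not been carried out for any $s>1$ and any rank with $m,n\geqslant2$.

In this paper we solve the problem for all these values of $s$, $m$ and~$n$.
We prove that near a generic point every structure is equivalent to a function
\begin{equation}\label{eq:Model}
f(u,v)=\sigma(u)+v(e)+v(c(u)),\qquad u\in S^m,\quad v\in\Hom_A(A^n,S)\simeq S^n.
\end{equation}
Here $A$ is a finite-dimensional real unital associative algebra, $S$ is an $s$-dimensional projective generator over~$A$, $e\in A^n$, and the maps $c\colon S^m\to A^n$ and $\sigma\colon S^m\to S$ are $A$-linear.
We determine which data occur and show that the isomorphism class of $(A,S,c)$ is a complete invariant.

We borrow two ideas from the version of the algebraic method that Bihlo, Dos Santos Cardoso-Bihlo and Popovych~\cite{bihl12} developed for a class of nonlinear wave equations.
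The first is to describe the \emph{appropriate} algebras, meaning those that can be symmetry algebras within the class, and to construct the invariant objects only afterwards.
The second, which goes back to Hydon~\cite{hydo00}, is that a transformation acts on algebras of vector fields by an isomorphism and hence preserves whatever is canonically attached to them.
In~\cite{bihl12} the canonical objects are megaideals. Here their role is played by a multiplication, whose construction is the main new step.
The resulting algebras are matrix algebras with a sandwich product, of the kind considered in~\cite{brow55,nobu64}.

Section~\ref{sec:Sym} contains the definitions and the construction of the symmetry algebra.
Restrictions on appropriate algebras are derived in Section~\ref{sec:Appropriate} and are used in Section~\ref{sec:Assoc} to prove associativity.
The invariant functions are found in Section~\ref{sec:Functions}, and the transformations between them in Section~\ref{sec:Admissible}.
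The classification and the explicit lists are presented in Section~\ref{sec:Result}.
Section~\ref{sec:Conclusion} discusses the scope of the result.

\section{Equivalence transformations and symmetries}\label{sec:Sym}

Throughout, $s\geqslant1$ and $m,n\geqslant2$. The manifolds $M$ and~$N$ have dimensions $sm$ and~$sn$, and $f\colon M\times N\to\R^s$ is smooth.
Our results are local, and \emph{shrinking} means replacing $M\times N$ by a nonempty open product inside it.
They therefore also apply to functions defined on an open dense subset of $M\times N$, as in~\cite{mikh16}.

\begin{definition}
The function $f$ is \emph{nondegenerate} if the linear maps
\begin{equation}\label{eq:Nondeg}
\big({\rm d}_xf(x,y_j)\big)_{j=1}^m\colon T_xM\to(\R^s)^m,\qquad
\big({\rm d}_yf(x_i,y)\big)_{i=1}^n\colon T_yN\to(\R^s)^n
\end{equation}
are invertible for dense sets of tuples $(x,y_1,\dots,y_m)$ and $(x_1,\dots,x_n,y)$, respectively.
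It is an \emph{$s$-metric physical structure of rank $(n+1,m+1)$} if, in addition, the map
\[
F\colon M^{n+1}\times N^{m+1}\to(\R^s)^{(n+1)(m+1)},\qquad F=\big(f(x_i,y_j)\big),
\]
has rank at most $s(mn+m+n)$ everywhere.
\end{definition}

By the constant rank theorem, the last condition means that $s$ independent relations~\eqref{eq:Law} hold near each tuple from a dense set.
Both conditions survive shrinking.
They are also preserved by the \emph{equivalence transformations}
\begin{equation}\label{eq:Equiv}
\tilde f(\varphi(x),\psi(y))=\chi(f(x,y)),
\end{equation}
where $\varphi$, $\psi$ and~$\chi$ are diffeomorphisms between open sets.
Two functions are \emph{equivalent} if they are related in this way after shrinking.

The \emph{symmetry algebra} $\g_f$ consists of the pairs $X=(\xi,\eta)$ of vector fields on $M$ and~$N$ that satisfy the determining equation
\begin{equation}\label{eq:Det}
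{\rm d}_xf(x,y)\,\xi(x)+{\rm d}_yf(x,y)\,\eta(y)=0.
\end{equation}
We denote its first summand by $\pi_{xy}(X)$, and the isotropy subalgebras of points $x\in M$ and $y\in N$ by $\h_x$ and~$\kk_y$.
A tuple $(x_1,\dots,x_n;y_1,\dots,y_m)$ is a \emph{frame} if the first map in~\eqref{eq:Nondeg} is invertible at each $x=x_i$ and the second at each $y=y_j$.
For nondegenerate~$f$ the frames form an open dense set.

The next lemma is essentially the theorem on group symmetry from~\cite{mikh85,mikh16}. We prove it in the form needed below.

\begin{lemma}\label{lem:Sym}
Let $f$ be nondegenerate. Then shrinking is injective on~$\g_f$, and for each frame the map
\begin{equation}\label{eq:Eval}
\g_f\to(\R^s)^{nm},\qquad X\mapsto\big(\pi_{x_iy_j}(X)\big),
\end{equation}
is injective.
If $f$ is a physical structure, then after shrinking $M$ and~$N$ are connected, $\dim\g_f=smn$, and $\g_f$ is transitive on $M$ and on~$N$.
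\end{lemma}

\begin{proof}
If $\xi$ vanishes on a nonempty open set, then~\eqref{eq:Det} and nondegeneracy give $\eta=0$ and hence $\xi=0$.
If $X$ lies in the kernel of~\eqref{eq:Eval}, then $\eta(y_j)=0$ for all~$j$. Thus ${\rm d}_xf(x,y_j)\xi(x)=0$ for all~$j$, so $\xi$ vanishes near~$x_1$ and $X=0$.

Let $f$ be a physical structure. Fix a frame and shrink $M$ and~$N$ to the sets of points $x$ and~$y$ at which the maps~\eqref{eq:Nondeg} are invertible.
Given $W_{ij}\in\R^s$, define tangent vectors $a_i$ at~$x_i$ and $b_j$ at~$y_j$ by
${\rm d}_xf(x_i,y_j)a_i=W_{ij}=-{\rm d}_yf(x_i,y_j)b_j$.
Then define $\xi$ and~$\eta$ by
\[
{\rm d}_xf(x,y_j)\xi(x)=-{\rm d}_yf(x,y_j)b_j,\qquad
{\rm d}_yf(x_i,y)\eta(y)=-{\rm d}_xf(x_i,y)a_i .
\]
In particular, $\xi(x_i)=a_i$ and $\eta(y_j)=b_j$.
Consider the frame extended by $x$ and~$y$.
At this tuple, the $s(mn+m+n)$ components of $f(x_i,y_j)$, $f(x,y_j)$ and $f(x_i,y)$ have independent differentials, as one sees by varying the~$x_i$, then~$x$ and then~$y$.
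By the rank condition, these differentials span those of the components of $f(x,y)$.
They all vanish on the tangent vector given by $(\xi,\eta)$, which proves~\eqref{eq:Det}.

So the map~\eqref{eq:Eval} is bijective, and $\g_f$ is transitive at $x_1$ and~$y_1$.
Shrink to small connected neighborhoods of these points. By the first part of the lemma this does not change~$\g_f$.
\end{proof}

\section{Appropriate algebras}\label{sec:Appropriate}

We now express the properties of~$\g_f$ in a form that does not involve~$f$.
Let $\Int\g$ denote the connected group of inner automorphisms of a real Lie algebra~$\g$.

\begin{definition}
Let $\dim\g=smn$, and let $\HH$ and~$\KK$ be $\Int\g$-orbits of subalgebras of codimensions $sm$ and~$sn$.
A \emph{grid} is a tuple $(\h_1,\dots,\h_n;\kk_1,\dots,\kk_m)\in\HH^n\times\KK^m$ such that
\[
\codim(\h_i+\kk_j)=s\quad\mbox{for all }i,j,\qquad \bigcap_{i,j}(\h_i+\kk_j)=\{0\}.
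\]
The triple $(\g,\HH,\KK)$ is \emph{appropriate} if it has a grid and $\codim(\h+\kk)\geqslant s$ for all $\h\in\HH$, $\kk\in\KK$.
\end{definition}

The orbits $\HH$ and~$\KK$ are connected analytic manifolds, mapped analytically to Grassmannians.
Hence a Zariski closed condition that holds on a nonempty open subset of a product of such orbits holds on the entire product.
We refer to this fact as \emph{analyticity}.

\begin{lemma}\label{lem:Triple}
Let $f$ be a physical structure, shrunk as in Lemma~\ref{lem:Sym}.
Then $\g_f$ and the orbits of its isotropy subalgebras $\h_x$ and~$\kk_y$ form an appropriate triple, and each frame gives a grid.
\end{lemma}

\begin{proof}
The flows of symmetries move isotropy subalgebras by inner automorphisms.
Therefore $x\mapsto\h_x$ and $y\mapsto\kk_y$ are open maps into single orbits $\HH$ and~$\KK$.
For a frame, identify $\g_f$ with $n\times m$ tables by~\eqref{eq:Eval}.
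Then $\h_{x_i}$ consists of the tables with zero $i$th row, and $\kk_{y_j}$ of those with zero $j$th column. These subalgebras form a grid.
For $(x,y)$ near $(x_1,y_1)$, the map $\pi_{xy}$ is onto and vanishes on $\h_x+\kk_y$.
By analyticity, $\codim(\h+\kk)\geqslant s$ on all of $\HH\times\KK$.
\end{proof}

Fix an appropriate triple.
For each grid the natural map $\g\to\bigoplus_{i,j}\g/(\h_i+\kk_j)$ is bijective.
We call the preimages $\g_{ij}$ of the summands the \emph{cells} of the grid.
Comparing dimensions, we obtain
\begin{gather*}
\g=\bigoplus_{i,j}\g_{ij},\qquad \h_i=\bigoplus_{a\ne i}\bigoplus_b\g_{ab},\qquad \kk_j=\bigoplus_a\bigoplus_{b\ne j}\g_{ab},\\
L_i:=\bigcap_{a\ne i}\h_a=\bigoplus_j\g_{ij},\qquad R_j:=\bigcap_{b\ne j}\kk_b=\bigoplus_i\g_{ij},\qquad \g_{ij}=L_i\cap R_j.
\end{gather*}
An element has zero component in~$\g_{ij}$ if and only if it belongs to $\h_i+\kk_j$.

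Being a grid is a Zariski open condition on tuples of subspaces with $\codim(\h_i+\kk_j)\geqslant s$.
By analyticity, if some members of a grid are kept fixed, then the choices of the remaining members that give a grid form an open dense set.

\begin{lemma}\label{lem:Bracket}
For each grid, $[\h_i\cap\kk_j,\g]\subset\h_i+\kk_j$.
\end{lemma}

\begin{proof}
Let $X\in\h_i\cap\kk_j$ and $Y\in\g$.
The subspace $V_t=\h_i+{\rm e}^{t\ad Y}\kk_j$ has the least possible codimension at $t=0$, so it depends continuously on~$t$ near zero.
It contains $({\rm e}^{t\ad Y}X-X)/t$. Letting $t\to0$ gives $[Y,X]\in V_0$.
\end{proof}

We call a pair $(X,Y)$ \emph{separated} if $X$ and~$Y$ lie in different cells of some grid.

\begin{lemma}\label{lem:Separated}
Two elements of the same cell form a limit of separated pairs.
Consequently, a bilinear map on $\g\times\g$ that vanishes on separated pairs is zero.
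\end{lemma}

\begin{proof}
We may assume that $X,Y\in\g_{11}$.
By density there are grids
\begin{equation}\label{eq:Approx}
(\h^\nu,\h_2,\dots,\h_n;\kk_1,\dots,\kk_m),\qquad \h^\nu\to\h_2\quad\mbox{as}\quad\nu\to\infty.
\end{equation}
Their cell $(1,1)$ is still $L_1\cap R_1=\g_{11}$.
Their cell $(2,1)$ is $L^\nu\cap R_1$, where $L^\nu=\h^\nu\cap\h_3\cap\dots\cap\h_n$.
For large~$\nu$, the spaces $L^\nu$ and $L^\nu\cap R_1$ are also the space~$L_1$ and the cell $(1,1)$ of the grid $(\h_1,\h^\nu,\h_3,\dots,\h_n;\kk_1,\dots,\kk_m)$, which tends to the original grid.
Hence $L^\nu\to L_1$, and there are $Y^\nu\in L^\nu\cap R_1$ with $Y^\nu\to Y$.
The pairs $(X,Y^\nu)$ are separated.
The second assertion follows because the cells of one grid span~$\g$.
\end{proof}

\section{Associativity of appropriate algebras}\label{sec:Assoc}

We look for a multiplication on~$\g$ whose commutator is the Lie bracket, and for which the members of~$\HH$ are left ideals and those of~$\KK$ are right ideals.
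The first step is to construct the operators of left and right multiplication by an element of a cell.

\begin{lemma}\label{lem:Gluing}
Let $X$ lie in the cell $\g_{ij}$ of a grid.
There is a unique linear operator $\ell_X$ on~$\g$ such that, with $r_X=\ell_X-\ad X$,
\begin{gather}
\ell_X\h\subset\h\quad\mbox{for all }\h\in\HH,\qquad r_X\kk\subset\kk\quad\mbox{for all }\kk\in\KK,\label{eq:Preserve}\\
\ell_X\g\subset R_j,\qquad r_X\g\subset L_i.\label{eq:Images}
\end{gather}
This operator is determined by the pair $(X,L_i)$. It depends continuously on this pair and linearly on $X\in\g_{ij}$.
\end{lemma}

\begin{proof}
We may take $i=j=1$ and write $L=L_1$, $R=R_1$.
Say that a pair $(\h,\kk)\in\HH\times\KK$ \emph{fits} if substituting it for $(\h_1,\kk_1)$ gives a grid.
This substitution changes neither $L$ nor~$R$, so $\g=L\oplus\h=R\oplus\kk$.
Define linear maps $\lambda_\h\colon\h\to\g$ and $\mu_\kk\colon\kk\to\g$ by
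\begin{gather*}
\lambda_\h(Y)=\mbox{the projection of $[X,Y]$ to $\h$ along $L$},\\
\mu_\kk(Y)=\mbox{the projection of $[X,Y]$ to $R$ along $\kk$}.
\end{gather*}

We claim that $\lambda_\h=\mu_\kk$ on $\h\cap\kk$.
Let $Y\in\h\cap\kk$ and decompose $[X,Y]$ into the cells of the new grid.
Its component $(1,1)$ vanishes by Lemma~\ref{lem:Bracket} applied to~$Y$.
For $a,b\geqslant2$, its component $(a,b)$ vanishes by the same lemma applied to $X\in\h_a\cap\kk_b$.
Thus $[X,Y]\in(L\cap\kk)\oplus(\h\cap R)$, and both maps send $Y$ to the second component.

Now consider quadruples $(\h,\h';\kk,\kk')$ that are part of some grid and whose four pairs $(\h,\kk)$, $(\h,\kk')$, $(\h',\kk)$, $(\h',\kk')$ all fit.
Since $m,n\geqslant2$, they form an open dense subset of $\HH^2\times\KK^2$.
Take a grid containing such a quadruple.
Each of its cells lies in at least one of $\h$, $\h'$ and in at least one of $\kk$,~$\kk'$.
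By the claim, those of the maps $\lambda_\h$, $\lambda_{\h'}$, $\mu_\kk$, $\mu_{\kk'}$ that are defined on a given cell coincide there.
Each of the four subalgebras is a sum of cells, so the four maps have a common linear extension $\ell\colon\g\to\g$.

As $\h+\h'=\g$, the operator~$\ell$ is determined by $(\h,\h')$ alone.
As $\kk+\kk'=\g$, it is also determined by $(\kk,\kk')$ alone.
It is therefore constant on some nonempty open product in $\HH^2\times\KK^2$. Denote this constant value by~$\ell_X$.
The definitions of $\lambda$ and~$\mu$ give~\eqref{eq:Images}.
They also give~\eqref{eq:Preserve} on nonempty open subsets of $\HH$ and~$\KK$, and hence everywhere by analyticity.

Conversely, \eqref{eq:Preserve} and~\eqref{eq:Images} force $\ell_X=\lambda_\h$ on every $\h\in\HH$ complementary to~$L$.
Choose two such subalgebras with sum~$\g$. They are complementary to all subspaces close to~$L$ as well, and the remaining assertions follow from the formula for~$\lambda_\h$.
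\end{proof}

\begin{theorem}\label{thm:Assoc}
For an appropriate triple $(\g,\HH,\KK)$ there is a unique bilinear multiplication on~$\g$ such that $XY-YX=[X,Y]$, every $\h\in\HH$ is a left ideal and every $\kk\in\KK$ is a right ideal.
This multiplication is associative.
\end{theorem}

\begin{proof}
\emph{Uniqueness.}
For such a multiplication and any grid, the $L_i$ are left ideals and the $R_j$ are right ideals.
If $X\in\g_{ij}$ and $Y\in\g_{kl}$, then $XY\in\g_{kj}$ and $YX\in\g_{il}$.
These two cells differ when $(i,j)\ne(k,l)$, and then $XY$ is the component of $[X,Y]$ in~$\g_{kj}$.
Uniqueness follows from Lemma~\ref{lem:Separated}.

\emph{Existence.}
We first check that
\begin{equation}\label{eq:Comm}
\ell_XY-\ell_YX=[X,Y]
\end{equation}
whenever $X\in\g_{ij}$ and $Y\in\g_{kl}$ lie in cells of one grid.
By Lemma~\ref{lem:Gluing}, $[X,Y]=\ell_XY-r_XY$ with $\ell_XY\in\g_{kj}$ and $r_XY\in\g_{il}$.
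In the same way, $[X,Y]=r_YX-\ell_YX$ with $r_YX\in\g_{kj}$ and $\ell_YX\in\g_{il}$.
If $(i,j)\ne(k,l)$, comparing components gives $r_XY=\ell_YX$, which is~\eqref{eq:Comm}.
If $X$ and~$Y$ lie in the same cell, apply~\eqref{eq:Comm} to the pairs $(X,Y^\nu)$ in the grids~\eqref{eq:Approx}.
The operator $\ell_X$ is the same for all these grids, and $\ell_{Y^\nu}\to\ell_Y$ because $(Y^\nu,L^\nu)\to(Y,L_1)$. So~\eqref{eq:Comm} holds in the limit.

Fix a grid, extend $X\mapsto\ell_X$ linearly from its cells to~$\g$, and put $XY=\ell_XY$.
By~\eqref{eq:Comm} the commutator is the Lie bracket, and therefore $YX=r_XY$.
The ideal properties are now given by~\eqref{eq:Preserve}.

\emph{Associativity.}
Inner automorphisms preserve the bracket, $\HH$ and~$\KK$. By uniqueness they preserve the multiplication, so each $\ad X$ is a derivation of it.
In particular $[X,XY]=X[X,Y]$, that is, $(XY)X=X(YX)$.
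Polarizing this identity shows that the associator $(X,Y,Z)=(XY)Z-X(YZ)$ satisfies
\[
(X,Y,Z)=-(Z,Y,X).
\]
Let $X\in\g_{ij}$ and $Z\in\g_{kl}$ lie in different cells of an arbitrary grid.
By the ideal properties, the left-hand side belongs to~$\g_{kj}$ and the right-hand side to~$\g_{il}$, so both vanish.
For each fixed~$Y$ the associator thus vanishes on separated pairs $(X,Z)$, and Lemma~\ref{lem:Separated} completes the proof.
\end{proof}

\section{Construction of invariant functions}\label{sec:Functions}

Let $A$ be a finite-dimensional real unital associative algebra.
A finite-dimensional right $A$-module~$S$ is a \emph{projective generator} if $S$ is a direct summand of a free module and $A$ is a quotient of a direct sum of copies of~$S$.
We write $B=\End_A(S)$.

\begin{definition}\label{def:Model}
A \emph{model} is a function~\eqref{eq:Model} in which $S$ is a projective generator of real dimension~$s$ and
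\begin{equation}\label{eq:Cyclic}
eA+c(S^m)=A^n,\qquad B\sigma+\Hom_A(A^n,S)\,c=\Hom_A(S^m,S).
\end{equation}
\end{definition}

Conditions~\eqref{eq:Cyclic} say that $e$ generates the right $A$-module $A^n/c(S^m)$ and that $\sigma$ generates the left $B$-module $\Hom_A(S^m,S)/\Hom_A(A^n,S)c$.
We call these modules the \emph{two cokernels} of~$c$.

\begin{proposition}\label{pro:Reduction}
Every physical structure is equivalent to a model.
\end{proposition}

\begin{proof}
Shrink as in Lemma~\ref{lem:Sym} and equip $\g=\g_f$ with the multiplication of Theorem~\ref{thm:Assoc}.
Let $\h$ and~$\kk$ be the isotropy subalgebras of a point of~$M$ and a point of~$N$ that belong to one frame.
Adjoin a unit to~$\g$ and put
\[
P=\g/\h,\qquad Q=\g/\kk,\qquad S=\g/(\h+\kk),\qquad \hat M=1+P,\qquad \hat N=1+Q.
\]
An element $X\in\g$ acts on the affine spaces $\hat M$ and~$\hat N$ by the vector fields $x\mapsto-Xx$ and $y\mapsto yX$.
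These are well-defined Lie algebra actions, since $\h$ is a left ideal, $\kk$ is a right ideal and the multiplication is associative.
They are transitive at the points~$1$, with isotropy subalgebras $\h$ and~$\kk$.

A transitive action is locally determined by its isotropy subalgebra: the graph of the intertwining map is an orbit of the diagonal action.
We may thus identify $M$ and~$N$ near the chosen points with $\hat M$ and~$\hat N$ near~$1$.
The function
\[
\hat f(x,y)=yx-1\in S
\]
is well defined and $\g$-invariant.
Both $f$ and~$\hat f$ are invariant submersions to $s$-dimensional spaces near $(1,1)$, and the orbit through $(1,1)$ has codimension $\codim(\h+\kk)=s$.
So the nearby fibers of both functions are the orbits, and $f=\chi\circ\hat f$ for a local diffeomorphism~$\chi$.

Choose a frame $(x_1,\dots,x_n;y_1,\dots,y_m)$ of~$\hat f$ in this neighborhood.
By~\eqref{eq:Nondeg} and~\eqref{eq:Eval}, the coordinates
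\[
u_j=y_ju,\qquad v_i=vx_i,\qquad X_{ji}=y_jXx_i\qquad(u\in P,\ v\in Q,\ X\in\g)
\]
identify $P$, $Q$ and~$\g$ with $S^m$, $S^n$ and~$S^{mn}$.
The pairing $Q\times P\to S$ has the form $vu=\sum_{i,j}v_i*_{ij}u_j$ for some bilinear operations $*_{ij}$ on~$S$. Then
\begin{equation}\label{eq:Biaffine}
\hat f(x_1+u,y_1+v)=\hat f(x_1,y_1)+u_1+v_1+\sum_{i,j}v_i*_{ij}u_j.
\end{equation}

Let $v$, $X$ and~$u$ have the single nonzero coordinates $v_i=a$, $X_{jk}=b$ and $u_l=d$.
The only coordinate of $vX$ that can be nonzero is $(vX)_k=v(Xx_k)=a*_{ij}b$.
The only such coordinate of $Xu$ is $(Xu)_j=(y_jX)u=b*_{kl}d$.
The equality $(vX)u=v(Xu)$ now reads
\begin{equation}\label{eq:Inter}
(a*_{ij}b)*_{kl}d=a*_{ij}(b*_{kl}d).
\end{equation}
Let $c_{ij}(b)$ be the operator $a\mapsto a*_{ij}b$, written on the right of its argument, and let $A$ be the span of all these operators.
Then~\eqref{eq:Inter} means that $c_{ij}(b)c_{kl}(d)=c_{ij}(b\,c_{kl}(d))$.
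Hence $A$ is an algebra, $S$ is a right $A$-module, and $c=(c_{ij})\colon S^m\to A^n$ is $A$-linear.

Finally, put $w^k=x_k-x_1\in P$ and $z^l=y_l-y_1\in Q$. By the definition of the coordinates,
\[
vw^k=v_k-v_1,\qquad z^lu=u_l-u_1\qquad\mbox{for all }u,v.
\]
The first equality with $k=2$ shows that $\sum_jc_{2j}(w^2_j)$ is the identity operator.
So $A$ is unital and is a quotient of~$S^m$.
We identify $v\in S^n$ with the homomorphism $(a_i)\mapsto\sum_iv_ia_i$ from $A^n$ to~$S$.
The two equalities become $c(w^k)=e_k-e_1$ and $z^lc=\sigma_l-\sigma_1$, where $e_k$ are the basis vectors of~$A^n$ and $\sigma_l\colon S^m\to S$ are the projections.
In particular, $z^2c$ is the identity on the second summand of~$S^m$, so $S$ is a direct summand of~$A^n$.
Conditions~\eqref{eq:Cyclic} hold with $e=e_1$ and $\sigma=\sigma_1$, and~\eqref{eq:Biaffine} is a model up to an additive constant.
\end{proof}

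For the converse we use Bass' lemma~\cite[Theorem~20.9]{lam01}: if $C$ is a finite-dimensional unital algebra, $a\in C$, and $I$ is a right ideal with $aC+I=C$, then $a+I$ contains an invertible element. The same holds with left and right interchanged.

\begin{proposition}\label{pro:Converse}
Every model is a physical structure. On any open product, its symmetry algebra consists of the pairs
\begin{equation}\label{eq:ModelSym}
\xi_X(u)=-X(e+cu),\qquad \eta_X(v)=(\sigma+vc)X,\qquad X\in\Hom_A(A^n,S^m).
\end{equation}
\end{proposition}

\begin{proof}
We have ${\rm d}_uf=\sigma+vc$, and ${\rm d}_vf$ is evaluation at $e+cu$.
Apply Bass' lemma in $\Mat_n(A)$ to the matrix all of whose columns equal~$e$ and to the right ideal of matrices with columns in $c(S^m)$.
Its hypothesis is the first condition in~\eqref{eq:Cyclic}.
We obtain $u^1,\dots,u^n$ such that the vectors $e+cu^i$ form a basis of~$A^n$.
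In the same way, the second condition and the left version of the lemma in $\End_A(S^m)$ give $v^1,\dots,v^m$ such that $(\sigma+v^jc)_{j=1}^m$ is an automorphism of~$S^m$.
Both properties are Zariski open, so they hold for generic tuples and $f$ is nondegenerate.

The pairs~\eqref{eq:ModelSym} satisfy~\eqref{eq:Det}, and $X$ is determined by the values of~$\xi_X$ at $n$ generic points.
The kernel of ${\rm d}F$ at a generic tuple therefore has dimension at least $smn$.
So the rank of~$F$ nowhere exceeds $sm(n+1)+sn(m+1)-smn=s(mn+m+n)$.
By Lemma~\ref{lem:Sym} there are no further symmetries.
\end{proof}

\section{Set of admissible transformations}\label{sec:Admissible}

A transformation~\eqref{eq:Equiv} that relates two models is called \emph{admissible}.
We find these transformations from their action on symmetry algebras.

\begin{lemma}\label{lem:Affine}
After shrinking, the components $\varphi$, $\psi$ and~$\chi$ of any admissible transformation are affine.
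\end{lemma}

\begin{proof}
Let $\nabla$ denote the standard flat connection on a vector space. From~\eqref{eq:ModelSym} we get
\begin{equation}\label{eq:Connection}
\nabla_{\xi_Y}\xi_X=-\xi_{XcY},\qquad \nabla_{\eta_X}\eta_Y=\eta_{XcY}.
\end{equation}
So the bracket of symmetries is the commutator of the associative multiplication $(X,Y)\mapsto XcY$.
The isotropy subalgebras $\h_u$ and their conjugates are left ideals for it. The subalgebras $\kk_v$ and their conjugates are right ideals.
This is therefore the multiplication of Theorem~\ref{thm:Assoc}.

Shrink as in Lemma~\ref{lem:Sym}, and so that ${\rm d}_uf$ is onto.
The push-forward by $(\varphi,\psi)$ is an isomorphism of the appropriate triples of the two models. By uniqueness it preserves the multiplication.
The symmetries span all tangent spaces, so~\eqref{eq:Connection} shows that $\varphi$ and~$\psi$ preserve~$\nabla$ and hence are affine.
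For fixed~$v$, the map $f(\cdot,v)$ is an affine submersion and its composition with~$\chi$ is affine. Thus $\chi$ is affine on the image of this map.
\end{proof}

We call triples $(A,S,c)$ and $(\tilde A,\tilde S,\tilde c)$ \emph{isomorphic} if there is an isomorphism of the algebras and a compatible isomorphism of the modules under which $\tilde c=gch$ for some $g\in\Aut_A(A^n)$ and $h\in\Aut_A(S^m)$.

\begin{theorem}\label{thm:Equiv}
Two models are equivalent if and only if their triples $(A,S,c)$ are isomorphic.
\end{theorem}

\begin{proof}
Let models $f$ and~$\tilde f$ be equivalent.
By Lemma~\ref{lem:Affine}, relation~\eqref{eq:Equiv} holds with affine maps, and then it holds globally. Let $\varphi_0$, $\psi_0$ and~$\chi_0$ be their linear parts.

We first recover $A$ from the set $D=\{\sigma+vc\}$ of all partial differentials ${\rm d}_uf$.
Consider the pairs $(a,a')\in\End_\R(S)\times\End_\R(S^m)$ such that $a\delta=\delta a'$ for all $\delta\in D$.
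Right multiplication by an element of~$A$ gives such a pair, and we claim that there are no others.
Choose $\delta_1,\dots,\delta_m\in D$ that together form an automorphism of~$S^m$. Then $a'$ is determined by~$a$.
For $b\in B$ we have $\delta_1+b(\delta_2-\delta_1)\in D$, and hence $ab(\delta_2-\delta_1)=ba(\delta_2-\delta_1)$.
Since $\delta_2-\delta_1$ is onto, $a$ commutes with~$B$.
As $S$ is a generator, there are $\gamma_j\in\Hom_A(S,A)$ and $w_j\in S$ with $\sum_j\gamma_j(w_j)=1$.
For $z\in S$ the maps $w\mapsto z\gamma_j(w)$ belong to~$B$, so
\[
a(z)=a\Big(\sum_jz\gamma_j(w_j)\Big)=z\sum_j\gamma_j(a(w_j)).
\]
This proves the claim.

The map $\delta\mapsto\chi_0\delta\varphi_0^{-1}$ takes $D$ onto~$\tilde D$, and generators are faithful modules.
By the claim, $\chi_0$ induces an isomorphism $A\to\tilde A$ with respect to which $\chi_0$ and~$\varphi_0$ are semilinear.
Identifying $(\tilde A,\tilde S)$ with $(A,S)$, we can assume that $\chi_0$ is the identity and $\varphi_0\in\Aut_A(S^m)$.
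Differentiating~\eqref{eq:Equiv} with respect to~$v$ gives
\[
v(e+cu)=(\psi_0v)(\tilde e+\tilde c\varphi(u))\qquad\mbox{for all }u,v.
\]
For generic $u^1,\dots,u^n$, both $(e+cu^i)$ and $(\tilde e+\tilde c\varphi(u^i))$ are bases of~$A^n$. Let $g$ take the first to the second.
Then $\psi_0v=vg^{-1}$, and faithfulness yields $g(e+cu)=\tilde e+\tilde c\varphi(u)$ for all~$u$.
Hence $\tilde c=gc\varphi_0^{-1}$.

Conversely, let the triples be isomorphic. After linear changes of variables we can assume that they coincide, so the models differ only in $e$ and~$\sigma$.
Two generators $x$ and $xt$ of a cyclic module differ by an invertible factor, as Bass' lemma applied to~$t$ and the annihilator of~$x$ shows.
By~\eqref{eq:Cyclic}, we therefore have $\tilde e=ea+cu^0$ and $\tilde\sigma=b\sigma+v^0c$ with invertible $a\in A$ and $b\in B$.
Substitution gives
\[
\tilde f(ua-u^0,\,bv-v^0)=b\,f(u,v)\,a+\mathrm{const}.\qedhere
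\]
\end{proof}

\section{Result of classification}\label{sec:Result}

Proposition~\ref{pro:Reduction} applies to the restriction of a structure to every open product.
Combining it with Proposition~\ref{pro:Converse} and Theorem~\ref{thm:Equiv}, we obtain the main result.

\begin{theorem}\label{thm:Main}
Let $s\geqslant1$ and $m,n\geqslant2$.
Near each point of an open dense subset of its domain, an $s$-metric physical structure of rank $(n+1,m+1)$ is reduced by a transformation~\eqref{eq:Equiv} to a model~\eqref{eq:Model}.
Every model is a physical structure.
The equivalence classes of models correspond bijectively to the isomorphism classes of triples $(A,S,c)$, where $A$ is a finite-dimensional real unital associative algebra, $S$ is an $s$-dimensional projective generator over~$A$, and $c\colon S^m\to A^n$ is a homomorphism whose two cokernels are cyclic.
\end{theorem}

The condition on~$c$ can be tested modulo the radical~$J$ of~$A$.
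Write
\[
A/J=\prod_\alpha\Mat_{q_\alpha}(\mathbb D_\alpha),\qquad S/SJ=\bigoplus_\alpha\Mat_{p_\alpha\times q_\alpha}(\mathbb D_\alpha),
\]
where the $\mathbb D_\alpha$ are division algebras. All $p_\alpha$ are positive because $S$ is a generator.
The quotient of~$B$ by its radical is $\prod_\alpha\Mat_{p_\alpha}(\mathbb D_\alpha)$.
The reduction of~$c$ is a tuple of $nq_\alpha\times mp_\alpha$ matrices over the~$\mathbb D_\alpha$, of ranks~$r_\alpha$, and every such tuple lifts because $S$ is projective.
By Nakayama's lemma, the two cokernels are cyclic if and only if $nq_\alpha-r_\alpha\leqslant q_\alpha$ and $mp_\alpha-r_\alpha\leqslant p_\alpha$ for all~$\alpha$.
Thus the possible values $(p,q,r)=(p_\alpha,q_\alpha,r_\alpha)$ are exactly those with
\begin{equation}\label{eq:Ranks}
\max\big((n-1)q,\,(m-1)p\big)\leqslant r\leqslant\min(nq,\,mp).
\end{equation}

\begin{corollary}\label{cor:Ranks}
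Let $m,n\geqslant2$. An $s$-metric physical structure of rank $(n+1,m+1)$ exists if and only if
\begin{equation}\label{eq:Cartan}
s=\sum_{\alpha,\beta}C_{\alpha\beta}\,p_\alpha q_\beta
\end{equation}
for a square matrix~$C$ of nonnegative integers with positive diagonal and for positive integers $p_\alpha$,~$q_\alpha$ such that $(n-1)q_\alpha\leqslant mp_\alpha$ and $(m-1)p_\alpha\leqslant nq_\alpha$.
In particular, every such rank occurs for some~$s$, and for given $s$ and~$m$ the largest possible value of~$n$ is $sm+1$.
\end{corollary}

\begin{proof}
The two inequalities state that~\eqref{eq:Ranks} has a solution~$r$.
If $\ve_\alpha$ is a primitive idempotent of~$A$ of type~$\alpha$, then $S\simeq\bigoplus_\alpha(\ve_\alpha A)^{p_\alpha}$. This gives~\eqref{eq:Cartan} with $C_{\alpha\beta}=\dim\ve_\alpha A\ve_\beta$.
Conversely, any matrix~$C$ as above arises in this way from a quiver algebra~$\Lambda$ with radical square zero.
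Then take $A=\End_\Lambda(U)$ and $S=\Hom_\Lambda(U,V)$, where $U=\bigoplus(\ve_\alpha\Lambda)^{q_\alpha}$ and $V=\bigoplus(\ve_\alpha\Lambda)^{p_\alpha}$.

The choice $C=(1)$, $(p,q)=(n,m)$ is always allowed.
Finally, $n-1\leqslant mp_\alpha\leqslant ms$, and $C=(1)$, $(p,q)=(s,1)$ is allowed for $n=sm+1$.
\end{proof}

\begin{corollary}\label{cor:Free}
Let $S=A$ and $n\geqslant m$. Then $n\leqslant m+1$, and the model is equivalent to
\begin{gather}
u_1+v_1+v_1tu_1+\sum_{j=2}^mv_ju_j,\quad t\in A,\qquad\mbox{if}\quad n=m,\label{eq:Square}\\
v_{m+1}+\sum_{j=1}^mv_ju_j\qquad\mbox{if}\quad n=m+1,\label{eq:Affine}
\end{gather}
where all variables run through~$A$. Each of these functions is a model.
\end{corollary}

\begin{proof}
Choose a basis $(e+cu^i)$ of~$A^n$. The vectors $e+cu^1$ and $c(u^i-u^1)$, $i\geqslant2$, also form a basis.
Hence $A^m$ is the direct sum of the free module with basis $u^i-u^1$, $i\geqslant2$, and the preimage~$K$ of $(e+cu^1)A$ under~$c$.
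By the Krull--Schmidt theorem, $n\leqslant m+1$ and $K\simeq A^{m-n+1}$.
In suitable bases, $c$ is therefore either $\mathrm{diag}(t,1,\dots,1)$ or the standard inclusion $A^m\to A^{m+1}$.
The displayed functions correspond to these maps and satisfy~\eqref{eq:Cyclic}, so Theorem~\ref{thm:Equiv} applies.
\end{proof}

If $A=A_1\times A_2$, all the data split, and the model is a \emph{product} $(f_1,f_2)$ of two models of the same rank in independent variables.
The decomposition of~$A$ into indecomposable algebras is unique, so it suffices to list the models with indecomposable~$A$.

\begin{corollary}\label{cor:Table}
For $s\leqslant3$ and $n\geqslant m\geqslant2$, a complete list of inequivalent models consists of the entries of Table~\ref{tab:List} and their unordered products of total dimension~$s$.
\end{corollary}

\begin{table}[htb]\small\renewcommand{\arraystretch}{1.35}
\centering
\caption{Indecomposable physical structures with $s\leqslant3$ and $n\geqslant m\geqslant2$}\label{tab:List}
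\vspace{1ex}
\begin{tabular}{|c|c|l|l|l|}
\hline
N & $s$ & \hfil $A$ & \hfil $S$ & \hfil Parameter\\
\hline
\multicolumn{5}{|c|}{Matrix structures $f=yx+x'+y'$}\\
\hline
1 & $pq$ & $\Mat_q(\R)$ & $\Mat_{p\times q}(\R)$ & $r$ satisfying~\eqref{eq:Ranks}\\
\hline
\multicolumn{5}{|c|}{Structures \eqref{eq:Square} for $n=m$ and \eqref{eq:Affine} for $n=m+1$}\\
\hline
2 & 2 & $\mathbb C$ & $A$ & $t\in\{0,1\}$\\
3 & 2 & $\R[\ve]/(\ve^2)$ & $A$ & $t\in\{0,\ve,1\}$\\
4 & 3 & $\R[\ve]/(\ve^3)$ & $A$ & $t\in\{0,\ve^2,\ve,1\}$\\
5 & 3 & $\R[\ve_1,\ve_2]/(\ve_1,\ve_2)^2$ & $A$ & $t\in\{0,\ve_1,1\}$\\
6 & 3 & upper triangular $2\times2$ matrices & $A$ & $t\in\{0,E_{12},E_{22},E_{11},1\}$\\
\hline
\end{tabular}
\\[1.5ex]
\parbox{145mm}{\footnotesize
In Case~1, $x$ and~$y$ are real matrices of sizes $r\times q$ and $p\times r$.
The $p\times q$ matrix $x'$ vanishes outside its first $mp-r$ rows, and the $p\times q$ matrix $y'$ vanishes outside its first $nq-r$ columns.
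The pairs $(x,x')$ and $(y,y')$ are coordinates on $M$ and~$N$.
In Cases 2--6 the parameter~$t$ occurs only for $n=m$. The $E_{ij}$ are matrix units.}
\end{table}

\begin{proof}
Let $A$ be indecomposable and use~\eqref{eq:Cartan}.
If $\sum C_{\alpha\beta}=1$, then $A=\Mat_q(\R)$ and $S=\Mat_{p\times q}(\R)$.
The map~$c$ is a real matrix, determined up to isomorphism by its rank~$r$. The choice $c=\mathrm{diag}(I_r,0)$ gives Case~1.

Otherwise, either there is one index and $C_{11}\geqslant2$, or there are several indices and $\sum C_{\alpha\beta}\geqslant3$ by indecomposability.
In both cases $s\leqslant3$ forces $p_\alpha=q_\alpha=1$ for all~$\alpha$, so $S\simeq A$.
The indecomposable real unital algebras of dimensions two and three are those of Cases 2--6, and Corollary~\ref{cor:Free} applies.
Automorphisms of~$A$ and multiplication by invertible elements on either side reduce~$t$ to one of the listed values.
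For a fixed algebra these values give cokernels $A/tA$ of different dimensions, except for $E_{12}$ and~$E_{22}$.
The cokernel is semisimple for $E_{12}$ and is not semisimple for~$E_{22}$.
By Theorem~\ref{thm:Equiv}, all listed models are inequivalent.
\end{proof}

For $s=1$ the table reduces to Mikhailichenko's list~\eqref{eq:Scalar}.
Dimetric structures with $n\geqslant m\geqslant2$ exist precisely when $n\leqslant m+1$ or $2m-2\leqslant n\leqslant2m+1$.
There are ten of rank $(3,3)$ and eight of each rank $(m+1,m+1)$ with $m\geqslant3$.
Substituting hypercomplex variables into~\eqref{eq:Scalar} does not give all of them. For example, it misses Case~1 with $pq=2$ and Case~3 with $t=\ve$.

\section{Conclusion}\label{sec:Conclusion}

The classification was obtained without solving the functional equation~\eqref{eq:Law} directly.
The equation served only to show that the symmetry algebra is appropriate.
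The uniqueness of the multiplication on this algebra was then used twice: for inner automorphisms it gave associativity, and for admissible transformations it gave their affine form.
Every $s$-dimensional unital associative algebra occurs in Corollary~\ref{cor:Free} and is an invariant of the corresponding structure.
Any classification for general~$s$ must therefore involve these algebras, as Theorem~\ref{thm:Main} does.

The ranks $(n+1,2)$ and $(2,m+1)$ are not covered, and the conclusion of Theorem~\ref{thm:Assoc} fails for them.
The multiplication of any local Lie group is a structure of rank $(2,2)$.
The fractional-linear action on the line is a structure of rank $(4,2)$, and its symmetry algebra $\mathfrak{sl}(2,\R)$ is not the commutator algebra of an associative algebra.
The assumption $m,n\geqslant2$ is thus necessary for the description given here.

\end{document}
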